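\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{enumitem}
\setlist[itemize]{noitemsep}
\setlist[enumerate]{noitemsep}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\begin{center}
{\large\sc On the complexity of recognizing unit tolerance, proper tolerance\\ and central max point-tolerance graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
\begin{minipage}{13cm}
\paragraph{Abstract}
{\small In a tolerance graph, every vertex carries an interval and a positive tolerance, and two vertices are adjacent when their intervals overlap by at least the smaller of the two tolerances. The graph is a unit tolerance graph if the intervals can be given the same length, and a proper tolerance graph if none needs to strictly contain another.

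We settle a long-standing open problem by proving that both classes are NP-complete to recognize. In fact, recognition is NP-hard for every class between unit tolerance graphs and tolerance graphs. The same method shows that recognizing central max point-tolerance graphs (that is, unit max-tolerance graphs) and proper max-tolerance graphs is NP-complete. All four problems remain NP-complete when the order of the intervals is part of the input.}
\end{minipage}
\end{center}
\bigskip

\section{Introduction}

Interval graphs treat every overlap between two intervals as a conflict. Tolerance models refine them by ignoring overlaps that are too short. They go back to Golumbic and Monma \cite{GM,GMT} and are the subject of the monograph \cite{GT}. Each interval comes with a tolerance. In a {\em tolerance graph} an edge appears when the overlap reaches the smaller of the two tolerances, and in a {\em max-tolerance graph} when it reaches the larger one. In a {\em max point-tolerance graph} (MPT graph) \cite{Cat,ST}, each interval has a distinguished point, and an edge appears when each of two intervals contains the point of the other.

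The three unrestricted classes are hard to recognize. This was shown for max-tolerance graphs by Kaufmann, Kratochv\'{\i}l, Lehmann and Subramanian \cite{KKLS}, and for tolerance graphs and bounded tolerance graphs by Mertzios, Sau and Zaks \cite{MSZ}. Rusu \cite{Rusu} obtained the result for MPT graphs as a consequence of the NP-completeness of recognizing Stick graphs.

These theorems do not cover the two most classical restrictions of an interval model. A model is {\em unit} if all its intervals have the same length, and {\em proper} if no interval strictly contains another. For interval graphs, both restrictions give the same, easily recognized, class. For tolerance graphs, Bogart, Fishburn, Isaak and Langley \cite{BFIL} proved in 1995 that they give different classes. The complexity of recognizing either class has remained open \cite{GT,MSZ}, and is still reported as open in \cite{BSZ}. On the max-tolerance side, the unit class coincides \cite{Paul} with the class of {\em central MPT graphs}, studied by Soto and Thraves Caro \cite{ST}, in which every distinguished point is the midpoint of its interval. As far as we know, the recognition of these graphs and of proper max-tolerance graphs was open as well.

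In this paper we prove that the four problems are NP-complete, by means of two gap theorems. Theorem~\ref{thm:min} states that it is NP-hard to distinguish unit tolerance graphs from graphs that are not tolerance graphs at all. It therefore applies to every intermediate class, and it contains the two hardness results of \cite{MSZ}. Theorem~\ref{thm:max} states that it is NP-hard to distinguish central MPT graphs from graphs that are not proper max-tolerance graphs, even when an MPT representation is supplied.

The source of the hardness differs from that in \cite{Rusu}. For Stick graphs and MPT graphs the difficulty is to find the order of the vertices along the line, since a given order can be tested in polynomial time. In our instances the order is known in advance, and the difficulty lies in the distances. We first encode a Boolean formula by inequalities of the form ``$c$ is closer to $l$ than to $r$'', together with one disjunction of two such inequalities per variable. We then express these inequalities by adjacencies.

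Three ingredients come from earlier work. The representation of bounded tolerance graphs by parallelograms is classical \cite{BFIL,GT}. The fact that tolerances alternate along an induced 4-cycle goes back to \cite{GMT}, and comparisons of slopes are also the basis of the reduction in \cite{MSZ}. Our hexagon gadget is a form of the Thomsen (double cancellation) configuration of additive measurement theory \cite{KLST}.

Section~\ref{sec:def} gives the definitions. Section~\ref{sec:red} describes the reduction, and Section~\ref{sec:main} deduces the theorem on tolerance graphs. Section~\ref{sec:max} treats central MPT graphs and proper max-tolerance graphs. Section~\ref{sec:concl} concludes.

\section{Definitions and notation}\label{sec:def}

All graphs are finite and simple, all intervals are closed, and $|I|$ is the length of $I$. Assign to each vertex $v$ of a graph an interval $I_v$ and a number $t_v>0$. This is a {\em tolerance representation} if distinct vertices $u,v$ are adjacent exactly when $|I_u\cap I_v|\ge\min(t_u,t_v)$. It is a {\em max-tolerance representation} if the same holds with $\max$ in place of $\min$. A representation is {\em bounded} if $t_v\le |I_v|$ for all $v$, {\em unit} if all the $I_v$ have the same length, and {\em proper} if no $I_u$ is strictly contained in an $I_v$. Every unit representation is proper. The graph classes are named after their representations.

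An {\em MPT representation} assigns to each vertex an interval and a point of this interval, so that two vertices are adjacent exactly when each interval contains the point of the other. It is {\em central} if each point is the midpoint of its interval.

\begin{rmk}\label{rem:centered}
Give each vertex $v$ a center $c_v$ and a radius $r_v>0$. Choose $\Lambda$ larger than all the radii, and put $I_v=[c_v-\Lambda/2,c_v+\Lambda/2]$ and $t_v=\Lambda-r_v$. Then $|I_u\cap I_v|\ge t_v$ if and only if $|c_u-c_v|\le r_v$. Hence the rule $|c_u-c_v|\le\max(r_u,r_v)$ defines a unit tolerance graph. Likewise the rule $|c_u-c_v|\le\min(r_u,r_v)$, which is that of central MPT graphs, defines a unit max-tolerance graph.
\end{rmk}

For a class $\mathcal C$ of graphs, we consider the following problem.
\medskip

\noindent{\sc Rec}$(\mathcal C)$

\noindent{\bf Input:} A graph $G$.

\noindent{\bf Output:} Does $G$ belong to $\mathcal C$?

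\begin{rmk}\label{rem:np}
{\sc Rec}$(\mathcal C)$ is in NP for the unit and the proper version of both tolerance and max-tolerance graphs. Guess the order, with ties, of all the endpoints and that of all the tolerances. Every overlap, minimum and maximum is then a known linear form. What remains is a system of strict and non-strict linear inequalities, whose feasibility can be tested in polynomial time.
\end{rmk}

\section{The reduction}\label{sec:red}

We start from the following NP-complete problem \cite{Gold} (see also problem LO2 in \cite{GJ}).
\medskip

\noindent{\sc Monotone 3SAT}

\noindent{\bf Input:} A formula $\Phi$ with variables $X_1,\dots,X_n$ and clauses $K_1,\dots,K_m$. Each clause has three literals, not necessarily distinct, which are all positive or all negative.

\noindent{\bf Output:} Is $\Phi$ satisfiable?
\medskip

Sections~\ref{ssec:sys} to~\ref{ssec:clause} turn $\Phi$ into a system of inequalities, which is used for both theorems. Sections~\ref{ssec:graph} and~\ref{ssec:read} turn the system into a graph.

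\subsection{Progression systems}\label{ssec:sys}

A {\em progression} is a triple $\tau=(l,c,r)$ with $c-l=r-c>0$. This common difference is its {\em step}. A {\em progression system} $\Sigma$ consists of:
\begin{itemize}
\item a finite set $S$ of rational numbers, called {\em sites}, any two of which differ by at least 1;
\item a set of {\em signed progressions} of sites, each having step at least 2 and being declared either positive or negative;
\item a set of pairwise disjoint {\em switches}, which are increasing four-term arithmetic progressions $(x_0,x_1,x_2,x_3)$ of sites. The sites $x_1$ and $x_2$ are called {\em inner}.
\end{itemize}
We require that the smallest and the largest site, called {\em extreme}, occur in no signed progression and in no switch. The system is {\em tight} if every switch has step 1. It is {\em wide} if all switches have the same step $D$ and every signed progression has step at most $D-1$.

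Given functions $T,B:S\to\mathbb R$, the {\em defect} of a progression $\tau=(l,c,r)$ of sites is
\[
\Delta(\tau)=\bigl(T(c)-T(l)\bigr)-\bigl(B(r)-B(c)\bigr).
\]
The pair $(T,B)$ is a {\em solution} of $\Sigma$ if every positive progression has positive defect, every negative progression has negative defect, and every switch satisfies
\begin{equation}\label{eq:switch}
\Delta(x_0,x_1,x_2)>0\quad\text{or}\quad\Delta(x_1,x_2,x_3)<0 .
\end{equation}
For $T=B=f$ we write $\Delta_f(\tau)=2f(c)-f(l)-f(r)$. If $(f,f)$ is a solution, we call $f$ a {\em plain solution}. A plain solution will give a unit representation, whereas a general representation will only give a solution with two functions.

\subsection{The variable gadgets}

We build a tight system and a wide system from $\Phi$ at the same time. Put $M_k=10^{k+1}n$ for $1\le k\le m$. Let $D=1$ in the tight case, and $D=10^4M_m$ in the wide case.

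The gadget of $X_j$ is the switch $(4j,\,4j+D,\,4j+2D,\,4j+3D)$. Its first three sites form a progression $\alpha(X_j)$, and its last three sites form a progression $\alpha(\neg X_j)$.

\subsection{The clause gadgets}\label{ssec:clause}

\paragraph{The hexagon} For progressions $\tau_1=(l_1,c_1,r_1)$ and $\tau_2=(l_2,c_2,r_2)$, define
\[
\tau_1*\tau_2=\tau_3=(l_3,c_3,r_3)=\Bigl(2c_2-r_1,\ \frac{l_1+r_2}{2},\ 2c_1-l_2\Bigr).
\]
The {\em links} of the {\em hexagon} $(\tau_1,\tau_2,\tau_3)$ are the triples
\[
(l_1,c_3,r_2),\qquad (l_2,c_1,r_3),\qquad (l_3,c_2,r_1).
\]
In $\tau_3$ and in each link, the middle entry is the average of the other two. These triples are thus progressions whenever they are increasing, as they will be below. The links have the same first entries, middle entries and last entries as $\tau_1,\tau_2,\tau_3$, only grouped differently. So for all functions $T,B$,
\begin{equation}\label{eq:hex}
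\sum_{\lambda\text{ link}}\Delta(\lambda)=\Delta(\tau_1)+\Delta(\tau_2)+\Delta(\tau_3).
\end{equation}
Note also that each link contains exactly one entry of $\tau_3$, a different one for each link.

\paragraph{The gadget} We use the constants in the table below. In both cases $b_3=b_1*b_2$. For $b_i=(l,c,r)$, the triple $b_i'$ is $(2c,r/2,-l)$.
\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{\text{tight case}}&\multicolumn{2}{c}{\text{wide case}}\\
i& b_i & b_i' & b_i & b_i'\\ \hline
1&(-300,-100,100)&(-200,50,300)&(-100,200,500)&(400,250,100)\\
2&(-298,-97,104)&(-194,52,298)&(-98,203,504)&(406,252,98)\\
3&(-294,-98,98)&(-196,49,294)&(-94,202,498)&(404,249,94)
\end{array}
\]
In each case the 18 entries are distinct nonzero integers, and the ratio of any two of their absolute values is less than 7.

Consider a clause $K_k$, and let $\alpha_1,\alpha_2,\alpha_3$ be the progressions of its literals. Put $o=D$ if the clause is positive, and $o=2D$ if it is negative. For $i=1,2,3$, define
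\[
\beta_i=(o,o,o)+M_kb_i,\qquad \gamma_i=\alpha_i*\beta_i .
\]
Then $\beta_3=\beta_1*\beta_2$. The 18 entries of the $\beta_i$ and the $\gamma_i$ are new sites. If the clause is positive, we declare
\begin{itemize}
\item negative: the nine links of the hexagons $(\alpha_i,\beta_i,\gamma_i)$;
\item positive: $\gamma_1,\gamma_2,\gamma_3$ and the three links of the hexagon $(\beta_1,\beta_2,\beta_3)$.
\end{itemize}
If the clause is negative, all fifteen signs are reversed.

Finally we add two extreme sites, one at distance 1 below all the other sites and one at distance 1 above them. Call the result $\Sigma(\Phi)$. It has $O(n+m)$ sites, switches and signed progressions, and its numbers have $O(m+\log n)$ bits.

\begin{prop}\label{prop:wellformed}
$\Sigma(\Phi)$ is a progression system. It is tight in the tight case and wide in the wide case.
\end{prop}

\begin{proof}
Let the $i$-th literal of $K_k$ have variable $X_j$, and write $b_i=(l,c,r)$ and $M=M_k$. Then $\alpha_i=(o-D+4j,\ o+4j,\ o+D+4j)$, and so
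\[
\gamma_i=(o-D,\ o-D/2,\ o)+Mb_i'+(-4j,\ 2j,\ 8j).
\]
Every non-extreme site therefore has the form $aD/2+h+e$, with $a\in\{0,\dots,6\}$ and $|e|\le 8n$. Here $h=0$ for the sites of switches, and $h$ is $M_k$ times an entry of the table for the new sites of $K_k$.

The $18m$ nonzero values of $h$ differ from each other and from 0 by at least $M_1=100n$. In the tight case $|aD/2+e|\le 11n$, so every new site is at distance at least 1 from all other sites. In the wide case the same argument applies to sites with equal $a$. Sites with different $a$ are far apart, since $|h+e|\le 505M_m<D/8$. In both cases the sites of the switches are distinct integers.

The steps of $\gamma_i$ and of the three links of $(\alpha_i,\beta_i,\gamma_i)$ are respectively
\[
\frac D2-M\Bigl(l+\frac r2\Bigr)+6j,\qquad \frac{D+Mr}{2}-2j,\qquad 4j-Ml,\qquad D+4j-Mc .
\]
The links of $(\beta_1,\beta_2,\beta_3)$ have steps between $197M$ and $302M$. In the tight case $l$, $c$ and $l+r/2$ are negative integers and $r$ is a positive integer, so all steps are at least 2. In the wide case $l<0<c<r$ and $D\ge 10^4M$, so all steps lie between 2 and $D-1$.
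\end{proof}

\begin{prop}\label{prop:sat}
If $\Sigma(\Phi)$ has a solution, then $\Phi$ is satisfiable. If $\Phi$ is satisfiable, then $\Sigma(\Phi)$ has a plain solution.
\end{prop}

\begin{proof}
Given a solution, make $X_j$ false if $\Delta(\alpha(X_j))>0$, and true otherwise. Consider a clause. Add the identities~\eqref{eq:hex} for the three hexagons $(\alpha_i,\beta_i,\gamma_i)$, and subtract the one for $(\beta_1,\beta_2,\beta_3)$. This shows that $\sum_i\Delta(\alpha_i)$ equals the total defect of the nine links of the first three hexagons, minus the total defect of the other six signed progressions of the gadget.

For a positive clause this sum is negative. Some $\Delta(\alpha_i)$ is then negative, and its variable is true. For a negative clause the sum is positive, so $\Delta(\alpha(\neg X_j))>0$ for one of its literals. By~\eqref{eq:switch} we get $\Delta(\alpha(X_j))>0$, and $X_j$ is false. Thus $\Phi$ is satisfied.

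Conversely, fix a satisfying assignment. Let $f$ vanish on the inner and the extreme sites. Choose $f$ on the two remaining sites of each switch so that
\[
\bigl(\Delta_f(\alpha(X_j)),\ \Delta_f(\alpha(\neg X_j))\bigr)=
\begin{cases}(-3,-1)&\text{if $X_j$ is true,}\\ (1,3)&\text{if $X_j$ is false.}\end{cases}
\]
Then~\eqref{eq:switch} holds. For a clause, put $d_i=\Delta_f(\alpha_i)$ and $d=d_1+d_2+d_3$. If the clause is positive then $d\le-1$, and we put $\kappa=1/15$. If it is negative then $d\ge1$, and we put $\kappa=-1/15$.

We extend $f$ to the new sites of the clause in three stages.
\begin{enumerate}
\item Choose $f$ on $\beta_1$ and $\beta_2$ so that $\Delta_f(\beta_i)=-d_i-4\kappa$ for $i=1,2$.
\item Choose $f$ on $\beta_3$ so that each link of $(\beta_1,\beta_2,\beta_3)$ has defect $\kappa$.
\item For each $i$, choose $f$ on $\gamma_i$ so that each link of $(\alpha_i,\beta_i,\gamma_i)$ has defect $-\kappa$.
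\end{enumerate}
The last two stages are possible because each link has its own unassigned site. By~\eqref{eq:hex}, we have $\Delta_f(\beta_3)=11\kappa+d_1+d_2$. Using~\eqref{eq:hex} again gives $\Delta_f(\gamma_1)=\Delta_f(\gamma_2)=\kappa$ and $\Delta_f(\gamma_3)=-14\kappa-d$. The last number has the sign of $\kappa$. So all fifteen signs are correct. Different clauses have different new sites, and hence $f$ is a plain solution.
\end{proof}

\subsection{The graph $\GG(\Sigma)$}\label{ssec:graph}

\paragraph{Conventions} Each site $x$ has three {\em positions}, namely $x-\theta$, $x$ and $x+\theta$, where $0<\theta<1/100$. The graphs we define do not depend on the value of $\theta$.

To draw a graph from a function $f:S\to\mathbb R$, we perturb the sites. Choose $\delta>0$ with $\delta|f(x)|<1/100$ for all $x\in S$, and put $\tilde x=x+\delta f(x)$. For every progression $\tau=(l,c,r)$ of sites,
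\begin{equation}\label{eq:pert}
2\tilde c-\tilde l-\tilde r=\delta\Delta_f(\tau),\qquad |\delta\Delta_f(\tau)|<1/25 .
\end{equation}
We then take $\theta<\delta|\Delta_f(\tau)|/4$ for every such $\tau$ with $\Delta_f(\tau)\ne0$.

\begin{rmk}\label{rem:bar}
Let $\Delta_f(\tau)\neq0$ and $h=\delta|\Delta_f(\tau)|/2-\theta$, so that $\theta<h<1/50$. Consider intervals of radius $(\tilde r-\tilde l)/2$. If $\Delta_f(\tau)<0$, then by~\eqref{eq:pert} the one centered at $\tilde c+\theta$ is $[\tilde l-h,\tilde r-h]$. If $\Delta_f(\tau)>0$, then the one centered at $\tilde c-\theta$ is $[\tilde l+h,\tilde r+h]$.
\end{rmk}

Now let $\Sigma$ be a tight system. The graph $\GG(\Sigma)$ has {\em short vertices} and {\em probes}. Each short vertex $y$ has a site, and a position $\pi(y)$ at that site. The short vertices are:
\begin{itemize}
\item a {\em marker} $s_x$ with position $x$, for each site $x$;
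\item a {\em right bar} with position $c+\theta$, for each negative progression $(l,c,r)$. It {\em spans} the sites $x$ with $l\le x<r$;
\item a {\em left bar} with position $c-\theta$, for each positive progression $(l,c,r)$. It {\em spans} the sites $x$ with $l<x\le r$.
\end{itemize}
Two markers are adjacent if their sites are the two inner sites of a switch. Any other two short vertices are adjacent if one of them is a bar spanning the site of the other.

For each position $z$ of a short vertex there are two probes $p_z$ and $q_z$. The probe $p_z$ is adjacent to the short vertices $y$ with $\pi(y)\le z$, and $q_z$ to those with $\pi(y)\ge z$. The probes $p_z$ form a clique, and so do the probes $q_z$. There are no other edges.

\begin{prop}\label{prop:yes}
If $\Sigma$ has a plain solution $f$, then $\GG(\Sigma)$ is a unit tolerance graph.
\end{prop}

\begin{proof}
By Remark~\ref{rem:centered}, it suffices to find intervals such that two vertices are adjacent exactly when one of their intervals contains the center of the other. A short vertex with site $x$ and position $z=x+t$ is centered at $\tilde z=\tilde x+t$.

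Each bar receives the interval of Remark~\ref{rem:bar}. This interval contains the center of a short vertex exactly when the bar spans the site of that vertex.

The markers have radius $\theta$, with one exception in each switch. If $\Delta_f(x_0,x_1,x_2)>0$, we give $s_{x_1}$ the radius $\tilde x_2-\tilde x_1$. By~\eqref{eq:pert} this is less than $\tilde x_1-\tilde x_0$, so the only other marker reached by its interval is $s_{x_2}$. The bars it reaches have site $x_0$, $x_1$ or $x_2$. They span $x_1$, since their steps are at least 2, so they are adjacent to $s_{x_1}$ in any case. If instead $\Delta_f(x_0,x_1,x_2)\le0$, then $\Delta_f(x_1,x_2,x_3)<0$. We then give the radius $\tilde x_2-\tilde x_1$ to $s_{x_2}$ and argue symmetrically.

Choose $N$ such that all these intervals lie in $(-N/2,N/2)$. Let $p_z$ have center $-N$ and right endpoint $\tilde z$, and let $q_z$ have center $N$ and left endpoint $\tilde z$. These intervals produce exactly the required edges at the probes.
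\end{proof}

\subsection{Reading a solution from a representation}\label{ssec:read}

Consider a bounded tolerance representation of a graph, with $I_v=[a_v,b_v]$. Define
\[
B_v=[B_v^-,B_v^+]=[a_v,\,b_v-t_v],\qquad T_v=[T_v^-,T_v^+]=[a_v+t_v,\,b_v].
\]
These are the bottom and the top side of a parallelogram between two horizontal lines. In particular $|B_v|=|T_v|$. Write $u\prec v$ if $B_u^+<B_v^-$ and $T_u^+<T_v^-$, which amounts to $b_u-a_v<\min(t_u,t_v)$. Then $\prec$ is a strict partial order. As both $I_u$ and $I_v$ have length at least $\min(t_u,t_v)$, two distinct vertices are non-adjacent exactly when they are comparable.

From now on we use only these properties of the intervals $B_v$ and $T_v$. The {\em slant} of $v$ is
\[
\rho(v)=B_v^--T_v^-=B_v^+-T_v^+ .
\]
We are free to reflect both lines, which reverses $\prec$. We are also free to exchange the two lines, which preserves $\prec$ and changes the sign of all slants.

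\begin{prop}\label{prop:slant}
The following properties hold.
\begin{enumerate}
\item[(a)] If $u$ and $v$ are adjacent and $\rho(u)\ge\rho(v)$, then $B_v^-\le B_u^+$ and $T_u^-\le T_v^+$.
\item[(b)] Let $uu'$ and $vv'$ be the two non-edges of an induced 4-cycle. Then either $\rho(u),\rho(u')$ are both larger than $\rho(v)$ and $\rho(v')$, or they are both smaller than $\rho(v)$ and $\rho(v')$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $B_u^+-B_v^-\ge T_u^+-T_v^-$, and one of these numbers is non-negative since $u\not\prec v$. Similarly $T_v^+-T_u^-\ge B_v^+-B_u^-$, and one of these is non-negative since $v\not\prec u$.

(b) Assume $u\prec u'$ and $v\prec v'$. Since $u\not\prec v'$, we may assume $B_{v'}^-\le B_u^+$, exchanging the lines if necessary. Thus
\[
B_v^+<B_{v'}^-\le B_u^+<B_{u'}^- .
\]
Since $v\not\prec u'$, this forces $T_{u'}^-\le T_v^+$, and so
\[
T_u^+<T_{u'}^-\le T_v^+<T_{v'}^- .
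\]
Comparing the two chains shows that $\rho(u)$ and $\rho(u')$ both exceed $\rho(v)$ and $\rho(v')$.
\end{proof}

\begin{prop}\label{prop:no}
If $\GG(\Sigma)$ is a bounded tolerance graph, then $\Sigma$ has a solution.
\end{prop}

\begin{proof}
Let $s^-$ and $s^+$ be the markers of the smallest and the largest site. They have no short neighbors. Call the other short vertices {\em regular}. Let $p^*$ be the probe $p_z$ at the largest site, and $q^*$ the probe $q_z$ at the smallest site. Both are adjacent to all short vertices.
\medskip

{\it Step 1. The order.} Suppose that $u$ and $u'$ are adjacent and that neither is adjacent to $v$. By transitivity, $u\prec v$ if and only if $u'\prec v$. We use this rule repeatedly.

After a reflection, $p^*\prec q^*$. Hence $p_z\prec q_{z'}$ for all $z,z'$. A short vertex $y$ is adjacent to $q^*$, so $p_z\prec y$ whenever $y$ is not adjacent to $p_z$. Symmetrically, $y\prec q_z$ whenever $y$ is not adjacent to $q_z$. Finally, let $y,y'$ be non-adjacent short vertices with $\pi(y)<\pi(y')$. Then $y$ is adjacent to $p_{\pi(y)}$ and $p_{\pi(y)}\prec y'$. Hence $y\prec y'$.
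\medskip

{\it Step 2. The slants.} The pairs $p^*q^*$ and $s^-s^+$ are the non-edges of an induced 4-cycle. By Proposition~\ref{prop:slant}(b), after exchanging the lines if necessary, $p^*$ and $q^*$ have larger slants than $s^-$ and $s^+$.

Let $y$ be regular. If $y$ is adjacent to $p_z$, the 4-cycle with non-edges $p_zq^*$ and $s^-y$ gives $\rho(p_z)>\rho(y)$. If $y$ is adjacent to $q_z$, the 4-cycle with non-edges $p^*q_z$ and $ys^+$ gives $\rho(q_z)>\rho(y)$.

Let $v$ be the right bar of $(l,c,r)$. The markers $s_l,s_c$ are non-adjacent because $c-l\ge2$. So $p_cv$ and $s_ls_c$ are the non-edges of an induced 4-cycle. Since $\rho(p_c)>\rho(s_l)$, we obtain $\rho(v)>\rho(s_l)$. If $v$ is a left bar, the non-edges $q_cv$ and $s_cs_r$ give $\rho(v)>\rho(s_r)$ in the same way.
\medskip

{\it Step 3. Monotonicity.} Let $y,y'$ be regular with $\pi(y)<\pi(y')$. Put $p=p_{\pi(y)}$ and $q=q_{\pi(y')}$. Steps 1 and 2 and Proposition~\ref{prop:slant}(a) give
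\begin{equation}\label{eq:mono}
B_y^-\le B_p^+<B_{y'}^-\qquad\text{and}\qquad T_y^+<T_q^-\le T_{y'}^+ .
\end{equation}

{\it Step 4. The solution.} For each site $x$, put $B(x)=B^-_{s_x}$ and $T(x)=T^+_{s_x}$.

Let $v$ be the right bar of a negative progression $(l,c,r)$. Step 2 and Proposition~\ref{prop:slant}(a) give $T_v^-\le T(l)$. From~\eqref{eq:mono} we get $T_v^+>T(c)$ and $B_v^->B(c)$. Step 1 gives $v\prec s_r$, so $B_v^+<B(r)$. Therefore
\[
T(c)-T(l)<|T_v|=|B_v|<B(r)-B(c),
\]
and the defect is negative. For the left bar $v$ of a positive progression, the same facts give $B_v^+\ge B(r)$, $B_v^-<B(c)$, $T_v^+<T(c)$ and $T_v^->T(l)$. The defect is then positive.

Finally, consider a switch, and write $u=s_{x_1}$ and $v=s_{x_2}$. By Step 1, $s_{x_0}\prec u$ and $v\prec s_{x_3}$. Since $u\not\prec v$, we have $B_u^+\ge B(x_2)$ or $T_v^-\le T(x_1)$. In the first case
\[
B(x_2)-B(x_1)\le|B_u|=|T_u|<T(x_1)-T(x_0).
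\]
In the second case
\[
T(x_2)-T(x_1)\le|T_v|=|B_v|<B(x_3)-B(x_2).
\]
These are the two alternatives of~\eqref{eq:switch}.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{thm}\label{thm:min}
It is NP-hard to distinguish unit tolerance graphs from graphs that are not tolerance graphs. Consequently, {\sc Rec}$(\mathcal C)$ is NP-hard for every class $\mathcal C$ of tolerance graphs that contains all unit tolerance graphs.
\end{thm}

\begin{proof}
Given $\Phi$, build the tight system $\Sigma=\Sigma(\Phi)$ and the graph $\GG(\Sigma)$. Let $G$ be obtained by replacing every vertex with two adjacent twins. This takes polynomial time.

If $\Phi$ is satisfiable, then $\GG(\Sigma)$ is a unit tolerance graph by Propositions~\ref{prop:sat} and~\ref{prop:yes}. Giving twins the same center and radius shows that $G$ is one too.

Conversely, suppose that $G$ has a tolerance representation. From each pair of twins $v,v'$, keep a vertex $v$ with $t_v\le t_{v'}$. As the twins are adjacent, $t_v\le|I_v\cap I_{v'}|\le|I_v|$. The vertices kept thus give a bounded representation of $\GG(\Sigma)$. By Propositions~\ref{prop:no} and~\ref{prop:sat}, $\Phi$ is satisfiable.
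\end{proof}

Together with Remark~\ref{rem:np}, this gives:

\begin{cor}\label{cor:min}
Recognizing unit tolerance graphs and recognizing proper tolerance graphs are NP-complete problems.
\end{cor}

\section{Recognizing central MPT and proper max-tolerance graphs}\label{sec:max}

In the max-tolerance model it is a non-edge, rather than an edge, that can have two explanations. Switches will therefore be encoded by non-edges, and this reverses all the signs. We also need another way of forcing the order of the vertices.

\subsection{The graph $\HH(\Sigma)$}

Let $\Sigma$ be a wide system with at least one switch, and put $\eta=1/10$. The {\em flanks} of a site $x$ are $x-\eta$ and $x+\eta$. Let $W$ be an interval containing all the flanks. We define $\HH(\Sigma)$ through an MPT representation. A {\em block} has the following vertices.
\begin{itemize}
\item A {\em marker} $s_x$ with point $x$, for each site $x$. Its interval is $W$ if $x$ is not inner. In a switch, $s_{x_1}$ has the interval $[x_0-\theta,\,x_2-\eta]$, and $s_{x_2}$ has the interval $[x_1+\eta,\,x_3+\theta]$.
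\item A {\em right bar} with point $c+\theta$ and interval $[l-\theta,\,r-\eta]$, for each positive progression $(l,c,r)$.
\item A {\em left bar} with point $c-\theta$ and interval $[l+\eta,\,r+\theta]$, for each negative progression $(l,c,r)$.
\item A {\em post} at each flank, with interval $W$.
\item {\em Ties}, whose points are the midpoints of their intervals. There is one tie for each interval bounded by two consecutive flanks. There are also ties $[x-\eta,z]$ and $[z,x+\eta]$ for each site $x$ and each of its three positions $z$.
\end{itemize}
The graph $\HH(\Sigma)$ consists of four translated blocks, with disjoint copies of $W$, and of one {\em guard} at each flank of each block. The interval of a guard contains all four blocks. Once a block is fixed, $g_z$ denotes its guard at the flank $z$. Guards are not counted as vertices of the blocks.

The guards form a clique. Every vertex of a block is adjacent to some guard of that block, and to no guard of another block. Each block is connected, because its posts form a clique and each of its other vertices is adjacent to a post.

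\begin{prop}\label{prop:yesmax}
If $\Sigma$ has a plain solution, then $\HH(\Sigma)$ is a central MPT graph.
\end{prop}

\begin{proof}
Let $-f$ be a plain solution, and perturb the sites by $f$ as in Section~\ref{ssec:graph}. Move every position and flank $x+t$ to $\tilde x+t$. The ties follow their endpoints and keep their midpoints as points. Posts and non-inner markers receive centered intervals containing their block. We place the blocks so far apart that no interval of one reaches another. Guards then receive centered intervals containing everything.

We have $\Delta_f<0$ on positive progressions and $\Delta_f>0$ on negative ones. So we can give each bar the interval of Remark~\ref{rem:bar}. Since $\theta<h<\eta$, it contains the same positions and flanks as before.

In a switch, we give $s_{x_1}$ and $s_{x_2}$ respectively the intervals
\[
\bigl[\tilde x_0-\theta,\ \tilde x_2+\delta\Delta_f(x_0,x_1,x_2)+\theta\bigr]
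\quad\text{and}\quad
\bigl[\tilde x_1+\delta\Delta_f(x_1,x_2,x_3)-\theta,\ \tilde x_3+\theta\bigr].
\]
By~\eqref{eq:pert} they are centered at $\tilde x_1$ and $\tilde x_2$. The first contains the same positions and flanks as before, except that it may gain positions of $x_2$. The second may likewise gain only positions of $x_1$. No edge to a bar is created, because a bar at one inner site has step at most $D-1$ and does not reach the other inner site. The two markers remain non-adjacent. Indeed, $\Delta_f(x_0,x_1,x_2)<0$ or $\Delta_f(x_1,x_2,x_3)>0$, so by the choice of $\theta$ one of the two intervals misses the center of the other.

It remains to consider the edges at ties. The interval of a tie contains the points of the same vertices as before, which settles the pairs of ties. If a vertex other than a tie has its point in the interval of a tie, then its own interval contains that whole tie, both before and after the move. So these adjacencies are unchanged as well.
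\end{proof}

\subsection{Reading a solution from a representation}

Suppose that $\HH(\Sigma)$ has a proper max-tolerance representation, with $I_v=[a_v,b_v]$. There is a linear order $<$ of the vertices along which both $a_v$ and $b_v$ are non-decreasing. No vertex is isolated, so $w_v=|I_v|-t_v\ge0$ for all $v$. Say that $v$ {\em covers} $u$ if
\[
u\ge v\ \text{ and }\ a_u-a_v\le w_v,\qquad\text{or}\qquad u\le v\ \text{ and }\ b_v-b_u\le w_v .
\]
This is equivalent to $|I_u\cap I_v|\ge t_v$. So two vertices are adjacent exactly when they cover each other. Moreover, the vertices covered by $v$ are consecutive in the order and include $v$.

\begin{prop}\label{prop:block}
Some block has all its vertices between the first and the last guard.
\end{prop}

\begin{proof}
Let $g^-$ and $g^+$ be the first and the last guard. They cut the order into a left, a middle and a right zone. As the guards form a clique, each of them covers the whole middle zone. Discard the blocks to which $g^-$ and $g^+$ belong. At least two blocks remain.

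In a remaining block, no middle vertex $y$ has a neighbor in the left zone. Otherwise $y$ would cover $g^-$, and would thus be adjacent to a guard of another block. By symmetry, $y$ has no neighbor in the right zone either.

Suppose that two remaining blocks each have an edge from the left zone to the right zone. Let $y'<y$ be the left ends of these edges. Then $y$ covers every guard. Let $g$ be a guard adjacent to $y'$. It covers $y'$, and hence it covers $y$. So $y$ is adjacent to a guard of another block, a contradiction.

Hence some block has no edge between different zones. Being connected, it lies in a single zone. Suppose that this is the left zone; the right zone is symmetric. Each vertex of the block covers a guard, so it covers all later vertices of the block. Two vertices $y<y'$ of the block are therefore adjacent exactly when $y'$ covers $y$. The block is then an interval graph: represent $y$ by the segment of the order from the first vertex it covers to $y$ itself.

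However, choose three sites $x$, and for each of them the post at $x+\eta$ and the tie $[x,x+\eta]$. These six vertices induce a triangle with a pendant vertex at each corner. The three ties form an asteroidal triple, which an interval graph cannot contain. So the block lies in the middle zone.
\end{proof}

\begin{prop}\label{prop:nomax}
If $\HH(\Sigma)$ is a proper max-tolerance graph, then $\Sigma$ has a solution.
\end{prop}

\begin{proof}
We work in the block given by Proposition~\ref{prop:block}. Its vertices are covered by all guards. So each of them covers exactly the guards to which it is adjacent.
\medskip

{\it Step 1. The order.} The tie bounded by two consecutive flanks covers exactly the two guards at these flanks. These two guards are thus consecutive among the guards. Hence the guards of the block appear in the order of their flanks or in the reverse order. After reflecting the representation, we may assume the former.

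Let $y$ be a marker or a bar with site $x$ and point $z$. The tie $[x-\eta,z]$ covers $y$ and $g_{x-\eta}$ but not $g_{x+\eta}$, so $y<g_{x+\eta}$. The tie $[z,x+\eta]$ gives $g_{x-\eta}<y$ in the same way. So markers and bars with different sites appear in the order of their sites.

Now let $y'$ be a marker or a bar with the same site $x$ as $y$, and with point $z'>z$. Then $x$ is not extreme; let $x'$ be the next site. The tie $t=[z',x+\eta]$ covers $g_{x+\eta}$ and no other guard. It thus lies between $g_{x-\eta}$ and $g_{x'-\eta}$. Both of these guards are adjacent to $y$, so $y$ covers $t$. As $y$ and $t$ are not adjacent, $t$ does not cover $y$. But $t$ covers $y'$ and $g_{x+\eta}$, and $y<g_{x+\eta}$. Hence $y<y'$.

Thus markers and bars with distinct points appear in the order of their points.
\medskip

{\it Step 2. The solution.} Put $B(x)=a_{s_x}$ and $T(x)=b_{s_x}$, and let $\Delta$ be the defect for $(T,B)$.

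Let $v$ be the right bar of a positive progression $(l,c,r)$. Since the step is at most $D-1$, the bar $v$ is adjacent to $s_l$, and $s_r$ is adjacent to $g_{c-\eta}$. This holds even if $l$ or $r$ is an inner site. From $g_{c-\eta}<v<s_r$ we see that $s_r$ covers $v$. These two vertices are not adjacent, so $v$ does not cover $s_r$. Using $s_l<s_c<v<s_r$, we obtain
\[
T(c)-T(l)\le b_v-T(l)\le w_v<B(r)-a_v\le B(r)-B(c).
\]
So $\Delta(l,c,r)<0$.

Let $v$ be the left bar of a negative progression $(l,c,r)$. Symmetrically, $v$ covers $s_r$ but not $s_l$, and $s_l<v<s_c<s_r$. Thus
\[
B(r)-B(c)\le B(r)-a_v\le w_v<b_v-T(l)\le T(c)-T(l),
\]
and $\Delta(l,c,r)>0$.

Finally, consider a switch, with $u=s_{x_1}$ and $v=s_{x_2}$. The vertex $u$ is adjacent to $s_{x_0}$, the vertex $v$ is adjacent to $s_{x_3}$, and $u,v$ are not adjacent. If $u$ does not cover $v$, then
\[
T(x_1)-T(x_0)\le w_u<B(x_2)-B(x_1).
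\]
Otherwise $v$ does not cover $u$, and
\[
B(x_3)-B(x_2)\le w_v<T(x_2)-T(x_1).
\]
Hence $\Delta(x_0,x_1,x_2)<0$ or $\Delta(x_1,x_2,x_3)>0$.

All signs are opposite to those required, so $(-T,-B)$ is a solution of $\Sigma$.
\end{proof}

\begin{thm}\label{thm:max}
It is NP-hard to distinguish central MPT graphs from graphs that are not proper max-tolerance graphs. This holds even if the input graph is given with an MPT representation.
\end{thm}

\begin{proof}
Given $\Phi$, build the wide system $\Sigma=\Sigma(\Phi)$ and the MPT representation defining $\HH(\Sigma)$, say with $\theta=1/200$. This takes polynomial time. If $\Phi$ is satisfiable, then $\HH(\Sigma)$ is a central MPT graph by Propositions~\ref{prop:sat} and~\ref{prop:yesmax}. If $\HH(\Sigma)$ is a proper max-tolerance graph, then $\Phi$ is satisfiable by Propositions~\ref{prop:nomax} and~\ref{prop:sat}.
\end{proof}

With Remarks~\ref{rem:centered} and~\ref{rem:np}, and the equality of classes proved in \cite{Paul}, we deduce:

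\begin{cor}\label{cor:max}
Recognizing central MPT graphs (equivalently, unit max-tolerance graphs) and recognizing proper max-tolerance graphs are NP-complete problems.
\end{cor}

\begin{cor}
The four problems of Corollaries~\ref{cor:min} and~\ref{cor:max} remain NP-complete when the input prescribes the left-to-right order of the midpoints of the intervals.
\end{cor}

\begin{proof}
In Propositions~\ref{prop:yes} and~\ref{prop:yesmax}, the order of the centers, including which centers coincide, does not depend on the plain solution. So the reduction can compute this order and refine it arbitrarily to a linear order. To realize the refined order, first enlarge all radii slightly, so that the graph is unchanged and no center is an endpoint of an interval. Every sufficiently small move of the centers then preserves the graph. The graphs obtained from unsatisfiable formulas have no representation in any order. Membership in NP follows as in Remark~\ref{rem:np}.
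\end{proof}

\section{Conclusion}\label{sec:concl}

We proved that the unit and the proper versions of tolerance and max-tolerance graphs are NP-complete to recognize, with or without a prescribed order. Both reductions produce graphs with $O(n+m)$ vertices, and 3SAT reduces to {\sc Monotone 3SAT} with linear blow-up. So, under the Exponential Time Hypothesis \cite{IPZ}, none of the four problems can be solved in time $2^{o(N)}$ on graphs with $N$ vertices.

Two questions are left open. The gap in Theorem~\ref{thm:max} stops at proper max-tolerance graphs, and we do not know whether it extends to all max-tolerance graphs. Also, our graphs contain large cliques, and it would be interesting to know whether the four problems become polynomial when the clique number is bounded.

\end{document}
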